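\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\Def}{\mathfrak{D}}
\newcommand{\hol}{\mathit{hol}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{The holonomy map for flat affine structures\\ on the two-torus}
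\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Baues asserts that holonomy maps the deformation space of
flat affine structures on the two-torus locally homeomorphically onto
an open connected subset of the character variety. We give a short and
elementary proof which does not use the classification of flat affine
tori. The statement needs one correction. If homomorphisms are taken up
to conjugation by the full affine group, as in the original
formulation, then local injectivity fails at the Hopf tori, and only
there. If they are taken up to conjugation by orientation preserving
affine maps, the theorem holds on the whole deformation space.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{flat affine structure} on a surface is a maximal atlas whose
transition maps are locally given by elements of the group $\Aff(2)$ of
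affine transformations of the plane $\bbA^2=\bbR^2$. On the two-torus
$T^2$, continuation of a chart produces a \emph{development map}
$\bbR^2\to\bbA^2$ and a \emph{holonomy homomorphism}
$\bbZ^2\to\Aff(2)$. The classification of these structures is due to
Kuiper \cite{Kuiper}, Nagano and Yagi \cite{NY}, and Furness and
Arrowsmith \cite{FA}. It was extended by Benoist \cite{Benoist} in his
theory of bricks.

The isotopy classes of flat affine structures on $T^2$ form the
\emph{deformation space} $\Def=\Def(T^2,\bbA^2)$. Passing from a
structure to the conjugacy class of its holonomy defines the
\emph{holonomy map}
\[
 \hol:\Def\longrightarrow\cX=\Hom(\bbZ^2,\Aff(2))/\Aff(2).
\]
It is continuous and open by the deformation theorem of Ehresmann, Weil
and Thurston. It is not injective, see \cite{NY,Kim}. Local injectivity
is a delicate matter, since the conjugation action is not proper and
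has orbits which are not closed. For other geometries it can fail, as
examples of Kapovich \cite{Kapovich} and Baues \cite[Appendix B]{Baues}
show; compare \cite{Goldman}.

The main theorem of Baues \cite[Theorem 6.14]{Baues} states that $\hol$
is a local homeomorphism onto an open connected subset of $\cX$. His
proof goes through the classification with its brick decomposition, a
study of conjugacy classes in the universal covering group of
$\GL(2,\bbR)$, and an analysis of the strata of $\Def$ and their
closures. We know of no other proof. The germ of $\Def$ at the
Euclidean structure has recently been described with elliptic methods
by Li, Liu and Xu \cite{LLX}.

\emph{Taken literally, the statement is false.} The development maps
\[
 (x,y)\longmapsto\exp\bigl(x+i(2\pi\pm\theta)y\bigr)\in\bbC=\bbA^2
\]
define, for small $\theta>0$, two different points of $\Def$. These
tend to the same Hopf torus as $\theta\to0$, and their holonomies are
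conjugate by a reflection (Example \ref{ex:cones}). The remedy is to
orient $T^2$ and to divide only by the group $\Aff^+(2)$ of orientation
preserving affine maps, just as one divides by
$\mathrm{PSL}(2,\bbR)$ in Teichm\"uller theory. The space $\Def$ stays
the same, and $\hol$ factors through
\[
 \hol^+:\Def\longrightarrow\cX^+=\Hom(\bbZ^2,\Aff^+(2))/\Aff^+(2).
\]
Our main result, Theorem \ref{thm:main}, says that \emph{$\hol^+$ is a
local homeomorphism onto an open, connected and dense subset of
$\cX^+$}. It says further that \emph{$\hol$ has open connected image,
and is a local homeomorphism exactly at the points which are not Hopf
tori}. So we prove the original statement wherever it is true, and its
oriented form everywhere.

The proof rests on a dichotomy. If some orbit of the holonomy group
contains an affine frame, then normalising this frame singles out one
homomorphism in each nearby conjugacy class, and local injectivity
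follows at once. If not, the holonomy consists of homotheties. In that
case nearby conjugate homomorphisms are joined by a path of conjugates
which stays nearby, and the structure does not change along this path.
The image is connected because one explicit formula produces a
connected dense set of holonomies.

The individual tools are classical, and we prove what we need of them.
Proposition \ref{prop:deform} is a form of the deformation theorem
\cite{Weil,Thurston,BG}, obtained with Moser's method \cite{Moser}.
Lemma \ref{lem:frame} is the cyclic vector argument familiar from the
Hilbert scheme of points \cite[Chapter 1]{Nakajima}. Lemma
\ref{lem:convex} is the convexity observed by Kempf and Ness \cite{KN}.
Lemma \ref{lem:dense} is a small real affine analogue of the theorem of
Motzkin and Taussky \cite{MT} on commuting matrices. The counterexample
works by the mechanism which Baues himself uses for a different
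geometry in \cite[Appendix B]{Baues}.

Section \ref{sec:dev} sets up the deformation theory. In Section
\ref{sec:tori} we construct tori with prescribed holonomy and prove the
dichotomy. The main theorem is proved in Section \ref{sec:top}.
Appendix \ref{app:linear} contains three lemmas of linear algebra, and
Appendix \ref{app:hopf} the counterexample.

\section{Development maps and their deformations}\label{sec:dev}

\subsection{The deformation space}

Let $T^2=\bbR^2/\bbZ^2$, and let $e_1,e_2$ be the standard generators
of $\bbZ^2$. We write $L(g)$ for the linear part of an affine map $g$,
and $R_\theta$ for the rotation by the angle $\theta$.

A \emph{development map} is a local diffeomorphism $D:\bbR^2\to\bbA^2$
such that
\[
 D(z+\gamma)=h_D(\gamma)D(z)\qquad(z\in\bbR^2,\ \gamma\in\bbZ^2)
\]
for a homomorphism $h_D:\bbZ^2\to\Aff(2)$, its \emph{holonomy}. The set
$\Dev$ of these maps carries the compact $C^\infty$-topology. Since
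$h_D(\gamma)$ can be computed from the $1$-jets of $D$ at $0$ and
$\gamma$, the holonomy depends continuously on $D$. Since the Jacobian
of $D$ has constant sign, $h_D$ belongs to
\[
 \cR=\Hom(\bbZ^2,\Aff^+(2)).
\]

Let $\cG$ be the group of all lifts to $\bbR^2$ of diffeomorphisms of
$T^2$ which are isotopic to the identity. Its elements preserve the
orientation and commute with $\bbZ^2$. (One may replace ``isotopic'' by
``homotopic'' without affecting anything below.) The deformation space
is
\[
 \Def=\Aff(2)\backslash\Dev/\cG .
\]
This space, $\cX$ and $\cX^+$ all carry the quotient topology. As they
are orbit spaces, the quotient maps are open.

The development maps with positive Jacobian form an open subset
$\Dev^+$ of $\Dev$, which a reflection exchanges with its complement.
Therefore $D\mapsto[D]$ is a continuous open surjection
$\Dev^+\to\Def$, and its fibres are the orbits of $\Aff^+(2)\times\cG$.
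So we may define
\[
 \hol^+([D])=[h_D]\in\cX^+\qquad(D\in\Dev^+).
\]
Then $\hol=q\circ\hol^+$, where $q:\cX^+\to\cX$ is the natural map. The
map $q$ is continuous, and it is open because $\cR$ is open in
$\Hom(\bbZ^2,\Aff(2))$.

\subsection{Deformation of development maps}

\begin{lemma}\label{lem:moser}
Let $F_t$, $0\le t\le1$, be development maps with the same holonomy
$h$, such that $F_t(z)$ is smooth in $(t,z)$. Then $[F_0]=[F_1]$.
\end{lemma}

\begin{proof}
Under $z\mapsto z+\gamma$, both $dF_t$ and $\partial_tF_t$ are
multiplied on the left by $L(h(\gamma))$. Hence the time dependent
vector field $-(dF_t)^{-1}\partial_tF_t$ descends to $T^2$, and it has
a flow $\Phi_t\in\cG$ with $\Phi_0=\mathrm{id}$. By the chain rule,
$F_t\circ\Phi_t$ does not depend on $t$. Thus $F_1\circ\Phi_1=F_0$.
\end{proof}

\begin{proposition}\label{prop:deform}
Let $D_0\in\Dev^+$ have holonomy $h_0$. There are open neighbourhoods
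$N\subset\Dev^+$ of $D_0$ and $W\subset\cR$ of $h_0$, and a continuous
map $\sigma:W\to N$, with the following properties.
\begin{enumerate}
\item[(1)] If $D,D'\in N$ have the same holonomy, then $[D]=[D']$.
\item[(2)] The map $\sigma(h)$ has holonomy $h$, and $\sigma(h_0)=D_0$.
For a smooth path $h_t$ in $W$, the point $\sigma(h_t)(z)$ depends
smoothly on $(t,z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that every smooth map $F:\bbR^2\to\bbA^2$ with
\begin{equation}\label{eq:close}
 \max_{[0,1]^2}\|dF-dD_0\|<\delta
\end{equation}
has positive Jacobian on $[0,1]^2$. If such an $F$ is equivariant for
some $h\in\cR$, then its Jacobian is positive everywhere, so that
$F\in\Dev^+$. Let $N$ consist of the elements of $\Dev^+$ which satisfy
\eqref{eq:close}.

If $D,D'\in N$ both have holonomy $h$, then $(1-t)D+tD'$ satisfies
\eqref{eq:close} for $0\le t\le 1$. It is $h$-equivariant, because
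affine maps preserve affine combinations. Lemma \ref{lem:moser} gives
(1).

Take a smooth function $\varphi$ with compact support such that
$\sum_{\gamma\in\bbZ^2}\varphi(z-\gamma)=1$ for all $z$. For $h\in\cR$
form the locally finite affine combination
\[
 \sigma(h)(z)=\sum_{\gamma\in\bbZ^2}
 \varphi(z-\gamma)\,h(\gamma)D_0(z-\gamma).
\]
A shift of the summation index shows that $\sigma(h)$ is
$h$-equivariant. The formula also shows that $\sigma(h_0)=D_0$, and
that $\sigma$ is continuous, and smooth along smooth paths. Let $W$ be
the set of those $h$ for which $\sigma(h)$ satisfies \eqref{eq:close}.
\end{proof}

\begin{corollary}\label{cor:open}
The set $\Omega=\{h_D\mid D\in\Dev^+\}$ is open in $\cR$. The maps
$\hol^+$ and $\hol$ are continuous and open.
\end{corollary}

\begin{proof}
If $U\subset\Dev^+$ is open and contains $D_0$, then $\sigma^{-1}(U)$
is a neighbourhood of $h_0$ consisting of holonomies of elements of
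$U$. So the continuous map $D\mapsto h_D$ from $\Dev^+$ to $\cR$ is
open. Both properties pass to the quotients.
\end{proof}

\section{Flat affine two-tori and their holonomy}\label{sec:tori}

\subsection{Construction of tori with linear holonomy}

Let $\cK$ be the set of pairs $(P,Q)$ of real $2\times2$ matrices whose
linear span contains the identity matrix $I$. The two matrices of such
a pair commute. For $(P,Q)\in\cK$ and
$\epsilon=(\epsilon_1,\epsilon_2)\in\{\pm1\}^2$, we can therefore
define $h^\epsilon_{P,Q}\in\cR$ by
\begin{equation}\label{eq:family}
 h^\epsilon_{P,Q}(e_1)=\epsilon_1e^P,\qquad
 h^\epsilon_{P,Q}(e_2)=\epsilon_2e^Q .
\end{equation}

\begin{proposition}\label{prop:construct}
All homomorphisms $h^\epsilon_{P,Q}$ belong to $\Omega$.
\end{proposition}

\begin{proof}
Write $sP+tQ=I$. For a large number $n$, choose integers $k,m$ with
\[
 (-1)^k=\epsilon_1,\quad(-1)^m=\epsilon_2,\quad
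 |m-ns|\le1,\quad|k+nt|\le1 .
\]
Then $mP-kQ=nI+O(1)$ as $n\to\infty$. Put
$u(\theta)=(\cos\theta,\sin\theta)$ and
\[
 D(x,y)=e^{xP+yQ}\,u\bigl(\pi(kx+my)\bigr).
\]
This map is equivariant for $h^\epsilon_{P,Q}$. Its Jacobian is the
product of $\det e^{xP+yQ}>0$ with
\begin{align*}
 \det(Pu+\pi ku',\,Qu+\pi mu')
 &=\det(Pu,Qu)+\pi\det\bigl((mP-kQ)u,\,u'\bigr)\\
 &=\pi n+O(1).
\end{align*}
Here we used $\det(u,u')=1$. The error is uniform in $(x,y)$, since $u$
and $u'$ are unit vectors. So $D\in\Dev^+$ for large $n$.
\end{proof}

\subsection{Orbits of the holonomy group}

\begin{definition}
A flat affine two-torus is a \emph{Hopf torus} if its holonomy group
consists of homotheties with a common centre. Negative ratios are
allowed.
\end{definition}

The following dichotomy takes the place of the classification.

\begin{proposition}\label{prop:dichotomy}
Let $D\in\Dev$ and $H=h_D(\bbZ^2)$. Then either some orbit of $H$ is
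not contained in a line, or $H$ is a non-trivial group of homotheties
with a common centre.
\end{proposition}

\begin{proof}
Assume that every orbit lies in a line. For $g\in H$ consider the
affine map $v_g(p)=gp-p$, and let $V_g$ be the linear span of its
values. The points $p,gp,g^2p$ are collinear and
$g^2p-gp=L(g)v_g(p)$. So every non-zero value of $v_g$ is an
eigenvector of $L(g)$.

Suppose that $V_g=\bbR^2$ for some $g$. Then the values of $v_g$
include two independent vectors and their midpoint. All three are
eigenvectors, hence $L(g)=\lambda I$. Also $\lambda\ne1$, since $v_g$
is not constant. Thus $g$ has a unique fixed point, which we take as
the origin. As $H$ is abelian, it fixes the origin. The orbit of any
$p\neq0$ contains $p$ and $\lambda p$, so it lies in $\bbR p$.
Therefore $H$ consists of scalar matrices, as claimed.

Otherwise $V_g$ is a line for every $g\ne1$. Given $g,g'\ne1$, there is
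a point $p$ fixed by neither. Since $p,gp,g'p$ are collinear,
$V_g=V_{g'}$. So some linear form $\ell\ne0$ vanishes on all $V_g$,
which means that $\ell$ is $H$-invariant. Then $\ell\circ D$ descends
to a function on $T^2$ without critical points. This is impossible,
since it attains a maximum.
\end{proof}

\section{The topology of the deformation space}\label{sec:top}

We say that a map is a local homeomorphism \emph{at a point} if it maps
an open neighbourhood of the point homeomorphically onto an open set.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item[(1)] The map $\hol^+:\Def\to\cX^+$ is a local homeomorphism onto
an open, connected and dense subset of $\cX^+$.
\item[(2)] The map $\hol:\Def\to\cX$ is continuous and open, and its
image is open and connected. It is a local homeomorphism at a point of
$\Def$ if and only if that point is not a Hopf torus.
\end{enumerate}
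\end{theorem}

\subsection{Local injectivity}

Fix $D_0\in\Dev^+$ with holonomy $h_0$, and take $N$, $W$ and $\sigma$
from Proposition \ref{prop:deform}.

\begin{proposition}\label{prop:generic}
If $[D_0]$ is not a Hopf torus, then $\hol$, and hence also $\hol^+$,
is injective on a neighbourhood of $[D_0]$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:dichotomy} there are $p\in\bbA^2$ and
$\gamma_1,\gamma_2\in\bbZ^2$ such that the points
$p,h_0(\gamma_1)p,h_0(\gamma_2)p$ are not collinear. For $D$ near $D_0$
there is then a unique $g_D\in\Aff(2)$ with
\[
 g_Dp=p,\qquad g_Dh_D(\gamma_i)p=h_0(\gamma_i)p\quad(i=1,2).
\]
It depends continuously on $D$, and $g_{D_0}=1$. Hence $g_DD\in N$ for
all $D$ in an open neighbourhood $U\subset\Dev^+$ of $D_0$.

Let $D,D'\in U$ satisfy $\hol([D])=\hol([D'])$. The holonomies $h$ of
$g_DD$ and $h'$ of $g_{D'}D'$ are conjugate, and
$h(\gamma_i)p=h_0(\gamma_i)p=h'(\gamma_i)p$. By Lemma \ref{lem:frame},
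$h=h'$. Proposition \ref{prop:deform}(1) now gives $[D]=[D']$. So
$\hol$ is injective on the image of $U$ in $\Def$, which is open.
\end{proof}

\begin{proposition}\label{prop:hopf}
If $[D_0]$ is a Hopf torus, then $\hol^+$ is injective on a
neighbourhood of $[D_0]$.
\end{proposition}

\begin{proof}
We may assume that the centre is the origin, so that
$h_0(e_i)=\lambda_iI$. By Proposition \ref{prop:dichotomy},
$\lambda_j\neq1$ for some $j$. Let $B$ be the set of homomorphisms
$h:\bbZ^2\to\GL^+(2,\bbR)$ with
\begin{equation}\label{eq:ball}
 \|h(e_1)-\lambda_1I\|^2+\|h(e_2)-\lambda_2I\|^2<r^2 ,
\end{equation}
where $\|Y\|^2=\operatorname{tr}(Y^{\top}Y)$. Choose
$0<r<|\lambda_j-1|$ so small that $B\subset W$. For $h\in B$, the
origin is then the only fixed point of $h(e_j)$.

For $D$ near $D_0$ the map $h_D(e_j)$ has a unique fixed point. This
point depends continuously on $D$, and it is fixed by the whole abelian
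group $h_D(\bbZ^2)$. Let $g_D$ be the translation which moves it to the
origin. For all $D$ in an open neighbourhood $U\subset\Dev^+$ of $D_0$,
the map $g_DD$ lies in $N$ and has holonomy in $B$.

Let $D,D'\in U$ satisfy $\hol^+([D])=\hol^+([D'])$, and let $h,h'\in B$
be the holonomies of $g_DD$ and $g_{D'}D'$. Then $h'=ghg^{-1}$ with
$g\in\Aff^+(2)$. This $g$ fixes the origin, so $g\in\GL^+(2,\bbR)$.
Join $I$ to $g$ by the path $g_t$ of Lemma \ref{lem:convex}, and put
$h_t=g_thg_t^{-1}$. Since the matrices $\lambda_iI$ are central, the
left hand side of \eqref{eq:ball} for $h_t$ is a convex function of
$t$. It is less than $r^2$ for $t=0$ and $t=1$, so $h_t\in B$
throughout. The development maps
\[
 F_t=g_t^{-1}\sigma(h_t)
\]
all have holonomy $h$. By Proposition \ref{prop:deform}(1) and Lemma
\ref{lem:moser},
\[
 [D]=[\sigma(h)]=[F_0]=[F_1]=[\sigma(h')]=[D'].\qedhere
\]
\end{proof}

\subsection{The image of the holonomy map}

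\begin{proposition}\label{prop:image}
The set $\Omega$ is connected and dense in $\cR$.
\end{proposition}

\begin{proof}
The set $\cK$ is connected. Indeed, if $sP+tQ=I$, then the scalar pair
$(\frac12\operatorname{tr}(P)I,\frac12\operatorname{tr}(Q)I)$ satisfies
the same equation, and so does every pair on the segment joining it to
$(P,Q)$. The scalar pairs in $\cK$ form a copy of $\bbR^2-\{0\}$.

Hence each of the four sets
$C_\epsilon=\{h^\epsilon_{P,Q}\mid(P,Q)\in\cK\}$ is connected. Each of
them meets $C_{(1,1)}$. For let $J=R_{\pi/2}$, and choose
$k,m\in\{1,2\}$ with $(-1)^k=\epsilon_1$ and $(-1)^m=\epsilon_2$. Then
\[
 h^{\epsilon}_{I,\,0}=h^{(1,1)}_{I+\pi kJ,\ \pi mJ}.
\]
So the union of the $C_\epsilon$ is connected. Since $\Aff^+(2)$ is
connected, the set $C$ of all $\Aff^+(2)$-conjugates of elements of
this union is connected too. By Proposition \ref{prop:construct} and
Lemma \ref{lem:dense}, we have
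$C\subset\Omega\subset\cR=\overline{C}$. Both claims follow.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:main}.}
By Corollary \ref{cor:open}, both maps are continuous and open. So each
is a local homeomorphism exactly at the points near which it is
injective. For $\hol^+$ these are all points, by Propositions
\ref{prop:generic} and \ref{prop:hopf}. For $\hol$ they are the points
other than the Hopf tori, by Propositions \ref{prop:generic} and
\ref{prop:fail}. The images of $\hol^+$ and $\hol$ are the projections
of $\Omega$ to $\cX^+$ and $\cX$. By Proposition \ref{prop:image} both
are connected, and the first is dense.\qed

\appendix

\section{Conjugacy classes of commuting pairs}\label{app:linear}

\begin{lemma}\label{lem:frame}
Let $h,h':\bbZ^2\to\Aff(2)$ be conjugate under $\Aff(2)$. Suppose that
$p,h(\gamma_1)p,h(\gamma_2)p$ are not collinear, and that
$h'(\gamma_i)p=h(\gamma_i)p$ for $i=1,2$. Then $h=h'$.
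\end{lemma}

\begin{proof}
View $\bbA^2$ as the plane $x_3=1$ in $\bbR^3$, and affine maps as
$3\times3$ matrices. Put $\gamma_0=0$. The vectors
$p_i=h(\gamma_i)p=h'(\gamma_i)p$, $i=0,1,2$, form a basis of $\bbR^3$.
Given $\gamma$, write $h(\gamma)p=\sum c_ip_i$. The matrix
$h(\gamma)-\sum c_ih(\gamma_i)$ annihilates $p$ and commutes with every
$h(\gamma_j)$. It therefore annihilates the basis, and is zero.
Conjugating this identity gives $h'(\gamma)=\sum c_ih'(\gamma_i)$, and
so $h'(\gamma)p=h(\gamma)p$. This holds for every $\gamma$. Applied to
$\gamma+\gamma_j$, it shows that $h'(\gamma)p_j=h(\gamma)p_j$ for all
$j$.
\end{proof}

\begin{lemma}\label{lem:convex}
For every $g\in\GL^+(2,\bbR)$ there is a smooth path $g_t$ in
$\GL^+(2,\bbR)$ from $g_0=I$ to $g_1=g$ such that
$t\mapsto\|g_tYg_t^{-1}\|^2$ is convex for every matrix $Y$. Here
$\|Y\|^2=\operatorname{tr}(Y^\top Y)$.
\end{lemma}

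\begin{proof}
Take the polar decomposition $g=R_\theta e^S$, with $S$ symmetric, and
put $g_t=R_{t\theta}e^{tS}$. Orthogonal conjugation preserves the norm.
Let $s_1,s_2$ be the eigenvalues of $S$, and let $y_{ij}$ be the
entries of $Y$ in a corresponding orthonormal eigenbasis. Then
$\|g_tYg_t^{-1}\|^2=\sum_{i,j}e^{2t(s_i-s_j)}y_{ij}^2$.
\end{proof}

\begin{lemma}\label{lem:dense}
The $\Aff^+(2)$-conjugates of the homomorphisms \eqref{eq:family} are
dense in $\cR$.
\end{lemma}

\begin{proof}
Recall that the matrices which commute with a non-scalar $2\times2$
matrix $Y$ are the linear combinations of $I$ and $Y$.

We first show that the homomorphisms with a fixed point are dense.
Describe $h\in\cR$ by the two affine maps
\[
 \xi(p)=h(e_1)p-p=Yp+v,\qquad\eta(p)=h(e_2)p-p=Zp+w .
\]
The generators commute if and only if $YZ=ZY$ and $Yw=Zv$. We have to
approximate $(\xi,\eta)$ by solutions of these equations which have a
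common zero; close solutions again define elements of $\cR$. This
problem is unchanged if we replace $(\xi,\eta)$ by
$(a\xi+b\eta,c\xi+d\eta)$ with $ad-bc\neq0$. So we may assume that
$Z=\alpha I$, and the equations reduce to $Yw=\alpha v$.
\begin{itemize}
\item If $\alpha\ne0$, then $-w/\alpha$ is a common zero.
\item If $\alpha=0$ and $w\neq0$, choose a matrix $E$ with $Ew=v$.
Replacing $(Y,\alpha)$ by $(Y+\tau E,\tau)$, with $\tau\neq0$ small,
leads to the first case.
\item If $\alpha=0$ and $w=0$, then $\eta=0$, and it suffices to
perturb $Y$ to an invertible matrix.
\end{itemize}

A homomorphism with a fixed point is conjugate by a translation to a
linear one. So it remains to approximate a linear $h\in\cR$. Its
generators lie in a two-dimensional algebra
$\mathfrak a=\bbR I+\bbR Y$. This algebra is isomorphic to
$\bbR\times\bbR$, to $\bbC$ or to $\bbR[x]/(x^2)$. Its elements of
positive determinant are, respectively, the pairs $(a,b)$ with $ab>0$,
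the non-zero numbers, and the classes $a+bx$ with $a\neq0$. In each
case they have the form $\pm e^P$ with $P\in\mathfrak a$. Thus
$h(e_1)=\epsilon_1e^P$ and $h(e_2)=\epsilon_2e^Q$ with
$P,Q\in\mathfrak a$. Finally $(P,Q)$ is a limit of bases of
$\mathfrak a$, and every basis of $\mathfrak a$ belongs to $\cK$.
\end{proof}

\section{Failure of local injectivity at the Hopf tori}\label{app:hopf}

\begin{proposition}\label{prop:fail}
The map $\hol:\Def\to\cX$ is not injective on any neighbourhood of a
Hopf torus.
\end{proposition}

\begin{proof}
Represent the torus by $D_0\in\Dev^+$ with holonomy
$h_0(e_i)=\lambda_iI$. Define $h_\theta\in\cR$ by
$h_\theta(e_1)=\lambda_1I$ and $h_\theta(e_2)=\lambda_2R_\theta$. By
Proposition \ref{prop:deform}, the points $[\sigma(h_\theta)]$ and
$[\sigma(h_{-\theta})]$ are defined for small $\theta>0$, and they tend
to $[D_0]$ as $\theta\to0$. A linear reflection conjugates $h_\theta$
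to $h_{-\theta}$, so $\hol$ takes the same value at these two points.

On the other hand, $\det(v,R_\theta v)=|v|^2\sin\theta$. If
$gR_\theta=R_{-\theta}g$ with $g\in\GL(2,\bbR)$, then for $v\neq0$
\[
 \det(g)\,|v|^2\sin\theta=\det(gv,R_{-\theta}gv)=-|gv|^2\sin\theta ,
\]
and so $\det g<0$. Hence $h_\theta$ and $h_{-\theta}$ are not conjugate
under $\Aff^+(2)$. The two points have different images under $\hol^+$,
and are therefore distinct.
\end{proof}

\begin{example}[Cones of angle $2\pi\pm\theta$]\label{ex:cones}
The maps $D_\theta(x,y)=\exp(x+i(2\pi+\theta)y)$, $|\theta|<\pi$, form
a continuous family in $\Dev^+$. The holonomy of $D_\theta$ sends $e_1$
to $e\cdot I$ and $e_2$ to $R_\theta$. So $D_0$ defines the Hopf torus
$(\bbC-\{0\})/\langle z\mapsto ez\rangle$. Complex conjugation shows
that $\hol([D_\theta])=\hol([D_{-\theta}])$. But an equation
$D_{-\theta}=g\circ D_\theta\circ\Phi$ with $\Phi\in\cG$ would force
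$g$ to preserve the orientation and $L(g)$ to conjugate $R_\theta$ to
$R_{-\theta}$. We have just seen that this is impossible for
$\theta\ne0$.
\end{example}

\begin{remark}
The step of \cite{Baues} which fails is Corollary A.8, together with
its version for single elements, Corollary A.3. They assert that the
covering $\widetilde{\GL}(2,\bbR)\to\GL(2,\bbR)$ induces local
homeomorphisms on conjugacy classes, with conjugation by the full
disconnected groups. However, the lifted rotations by $2\pi+\theta$ and
$2\pi-\theta$ are close to each other and project to conjugate
matrices. They are not conjugate in $\widetilde{\GL}(2,\bbR)$, where
conjugation can change the translation number only by a sign. These
references, like all our references to \cite{Baues}, are to the arXiv
version of December 2011.
\end{remark}

\end{document}
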